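# Solutions of the Einstein–Vlasov equations for a black hole in a galactic halo of prescribed density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relativistic models of a black hole in a halo of given density usually place all particles on circular orbits or postulate an equation of state. We remove both assumptions. For the whole double-power-law family of profiles, under an explicit bound on the compactness, we construct exact solutions of the Einstein–Vlasov equations with the prescribed density, eccentric bound orbits and a nonnegative distribution function. For galactic parameters the metric is the limit of a geometrically convergent sequence of quadratures. A second family of exact solutions, which reproduces the profile at leading order, has a redshift function in closed form. We prove that this function approximates the redshift function of every bound collisionless halo with the same profile, with an explicit second-order error. We also find how the shadow and the frequency at the innermost stable circular orbit (ISCO) depend on the orbital anisotropy.

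## 1. Introduction

The supermassive black holes in galactic nuclei are embedded in nearly spherical halos of stars and dark matter. The density of a halo is commonly fitted by (Zhao 1996)

$$\rho_g(r)=\rho_s\,(r/a)^{-\alpha}\,(1+r^k/a^k)^{-(\gamma-\alpha)/k},\qquad 0\le\alpha\le\gamma,\quad k>0. \tag{1}$$

The triples $(\alpha,\gamma,k)=(1,3,1)$, $(1,4,1)$ and $(3/2,3,3/2)$ give the Navarro–Frenk–White (NFW), Hernquist and Taylor–Silk models, while $\alpha=0$ describes a core.

Cardoso et al. (2022) solved the Einstein equations for a black hole in a Hernquist halo. They treated the halo as an Einstein (1939) cluster, in which all orbits are circular and the radial pressure vanishes. Konoplya & Zhidenko (2022, hereafter KZ) extended this model to the whole family (1). Their analytic metric is of first order in $M/a$ and omits terms of order $r_0/a$, where $M$ is the halo mass and $r_0$ the horizon radius. Its accuracy was tested numerically. Closed-form Einstein clusters with an inner edge were later found for particular profiles (Shen et al. 2024; Maeda et al. 2024). Toshmatov et al. (2026) expressed the general Einstein cluster through one free function. Radial pressure has been added through an equation of state (Zhao & Pani 2026; Chen et al. 2026), or taken from a distribution function evaluated in the Schwarzschild geometry (Zhao & Gong 2026).

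A real halo consists of collisionless particles on eccentric orbits, so it should solve the Einstein–Vlasov equations. Such solutions around a black hole have been obtained rigorously (Rein 1994; Jabiri 2020; Günther et al. 2022) and numerically (Pradhan et al. 2026). In these works the distribution function is the input and the density cannot be prescribed. Relativistic inversion formulas go in the opposite direction (Fackerell 1968; Pogorelov & Kandrup 1996; Hoefken Zink & Piantadosi 2026), but they do not guarantee a nonnegative result. An isotropic distribution, moreover, always populates orbits that fall into the hole. To our knowledge, it has not been shown that the profiles (1) can be supported around a black hole by self-gravitating particles on eccentric orbits.

Here we show that they can. We use $G=c=1$ and the line element

$$ds^2=-f\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\qquad B=1-\frac{2m(r)}{r},\qquad f(\infty)=1. \tag{2}$$

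The halo has an inner edge $r_i$ and an outer radius $s$, which may be infinite if $\gamma>2$:

$$\rho_h=(1-r_i/r)\,\rho_g\quad\text{for } r_i<r<s,\qquad \rho_h=0\quad\text{otherwise}. \tag{3}$$

Instead of $M\ll a$ we assume only that

$$r_i\ge3r_0,\qquad 8\pi r^2\rho_g\le 1/4\quad\text{for } r_i<r<s. \tag{4}$$

The second condition holds for the NFW model if $8\pi\rho_sa^2\le1$. For the Hernquist model, with $M=2\pi\rho_sa^3$, it holds if $M/a\le27/64$. Galaxies have $M/a\lesssim10^{-4}$. We define

$$m_h=4\pi\!\int_0^r\!\rho_hr^2dr,\quad \Psi=\int_r^\infty\!\frac{m_h}{r^2}dr,\quad \varepsilon=\int\frac{8\pi r\rho_h}{B}dr,\quad \varepsilon_0=\int\frac{8\pi r_0\rho_h}{B}dr, \tag{5}$$

where $m=r_0/2+m_h$ in $B$. The number $\varepsilon$ is of order $M/a$, and $\varepsilon_0$ measures the effect of the size of the hole. We prove three statements.

**(i)** For each $\sigma\ge\max(0,1-\alpha)$ there is an exact solution of the Einstein–Vlasov equations with energy density $\rho_h$. Its distribution function is a nonnegative function supported on bound orbits, and its radial pressure is positive throughout the halo. The parameter $\sigma$ controls the anisotropy, and the Einstein cluster is the limit $\sigma\to\infty$. If $\varepsilon<1/2$, then $n$ steps of an explicit iteration give $\ln f$ with an error of at most $(2\varepsilon)^n(\varepsilon_0+3\varepsilon^2/2)$.

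**(ii)** The metric with

$$f=\hat f\equiv\Big(1-\frac{r_0}{r}\Big)e^{-2\Psi},\qquad B=\frac{1+8\pi r^2p}{1+r\hat f'/\hat f} \tag{6}$$

is also an exact solution for collisionless matter, with the radial pressure $p$ given by an explicit integral in Section 4. Its density equals $\rho_h$ at leading order. In general $\Psi$ is a combination of incomplete beta integrals. For $s=\infty$, $r\ge r_i$ and $c=r_i/a$, it reduces to

$$\Psi_{\rm NFW}=4\pi\rho_sa^3\Big[\frac1r\ln\frac{r+a}{r_i+a}+\frac cr-\frac ca\ln\Big(1+\frac ar\Big)\Big], \tag{7}$$

$$\Psi_{\rm Hernquist}=2\pi\rho_sa^3\Big[\frac{1+c}{r+a}+\frac{c^2}{(1+c)\,r}-\frac{2c}a\ln\Big(1+\frac ar\Big)\Big]. \tag{8}$$

**(iii)** Every static spherical halo of bound collisionless particles with density $\rho_h$, whatever its orbital structure, satisfies

$$0\le\ln(\hat f/f)\le2(\varepsilon_0+\varepsilon^2)\qquad\text{for all } r>r_0. \tag{9}$$

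We also show that, for dilute extended halos with $\alpha\le1$, the edge in (i) can be placed anywhere outside the marginally bound orbit $r=2r_0$.

## 2. Black hole surrounded by collisionless matter

Let $T^\mu_\nu={\rm diag}(-\rho,p,P,P)$ and $v=rf'/f$. The Einstein equations are equivalent to

$$m'=4\pi r^2\rho,\qquad B(1+v)=1+8\pi r^2p,\qquad (r^2p)'=2rP-\tfrac12rv(\rho+p), \tag{10}$$

where the conservation law replaces the angular equation. With $\chi=p/\rho$, the first two give

$$f=B\exp\Big(-\int_r^\infty(1+\chi)\,d\varepsilon\Big),\qquad d\varepsilon=\frac{8\pi r\rho}{B}\,dr. \tag{11}$$

They also give $rB'=Bv-8\pi r^2(\rho+p)$. Differentiating the second equation, we therefore find

$$BK=8\pi r(r^2p)'+8\pi r^2(1+v)(\rho+p),\qquad K\equiv rv'+v(1+v). \tag{12}$$

We regard $y=1/f$ as a function of $x=1/r^2$. Then $y_x=r^2vy/2$ and

$$y_{xx}=-\tfrac14r^4y\,\big[K+v(1-2v)\big]. \tag{13}$$

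A particle with specific energy $E$ and angular momentum $L$ has, in the static frame, the specific radial momentum $q$ given by

$$q^2=E^2y-1-L^2x .$$

An orbit thus corresponds to the straight line $(1+L^2x)/E^2$, and its turning points are the intersections of this line with the curve $y(x)$. This is a relativistic version of the diagram of Hénon (1959). Tangent lines are circular orbits, and they are stable where the curve is strictly concave.

The Vlasov equation requires the distribution function $F$ to be constant along geodesics. The moments of $F$ are

$$(\rho,\;p,\;2P)=\frac{2\pi}{r^2\sqrt f}\iint_{q^2>0}\Big(\frac{E^2}{f},\;q^2,\;\frac{L^2}{r^2}\Big)\,F\,\frac{dE\,dL^2}{|q|}. \tag{14}$$

For $F\ge0$ the weak, strong and dominant energy conditions hold. If the particles are bound, so that $E\le1$, then $q^2+L^2/r^2\le(1-f)E^2/f$ and

$$p+2P\le(1-f)\rho. \tag{15}$$

We build the halo from elementary layers. Suppose that $0<v<2$ for $r\ge r_i$. For an interval $I=(r_1,r_2)$ in this region, consider the chord of the curve $y(x)$,

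$$\bar y=(1-\theta)y_1+\theta y_2\equiv\frac{1+L_I^2x}{E_I^2},\qquad \theta=\frac{x_1-x}{x_1-x_2}. \tag{16}$$

Its slope is positive because $f$ increases, and its intercept is positive because $r^2/f$ increases. Hence $E_I$ and $L_I$ are real. If $y>\bar y$ on $I$, we set

$$F_I=\frac{\delta(E-E_I)}{2\pi^2E_I^2\sqrt{L^2-L_I^2}}\qquad\text{for } L>L_I,\ r\in I, \tag{17}$$

and $F_I=0$ otherwise. This solves the Vlasov equation, since particles with $E=E_I$ and $L>L_I$ turn back before reaching the ends of $I$.

The substitution $L^2=L_I^2+t\,r^2E_I^2(y-\bar y)$ gives $q^2=(1-t)E_I^2(y-\bar y)$ and

$$\frac{dL^2}{|q|\sqrt{L^2-L_I^2}}=\frac{r\,dt}{\sqrt{t(1-t)}},\qquad 0<t<1.$$

The moments of the layer inside $I$ are therefore

$$\rho_I=\frac1{rf^{3/2}},\qquad p_I=\frac{y-\bar y}{2r\sqrt f},\qquad 2P_I=p_I+\frac{x\bar y_x}{r\sqrt f}. \tag{18}$$

Direct differentiation shows that these expressions satisfy the last of Eqs. (10), whatever the sign of $y-\bar y$. The simplification produced by $F\propto1/L$ is familiar in Newtonian dynamics (Cuddeford 1991; Evans & An 2006), and powers of $L^2-L_0^2$ with fixed $L_0$ are standard in the Einstein–Vlasov problem (Rein 1994). The property we use is that *the density of a layer depends on $I$ only through its support*, while the two ends of $I$ can be chosen independently.

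Let $U(r)$ be continuous, piecewise continuously differentiable and nondecreasing, zero for $r\le r_i$ and positive for $r>r_i$. Let $w(r)$ be nonincreasing, continuous and positive on $[r_i,s)$, and zero for $r\ge s$. If $s=\infty$, we require $w\to0$. We superpose the layers with the nonnegative weight $dU(r_1)\,[-dw(r_2)]$ on $r_1<r_2$. The layers containing a given $r$ have total weight $U(r)w(r)$, so that

$$\rho=\frac{Uw}{rf^{3/2}},\qquad p=\rho X, \tag{19}$$

$$X(r)=\frac12\int_{r_1<r}\frac{dU(r_1)}{U(r)}\int_{r_2>r}\frac{-dw(r_2)}{w(r)}\Big[1-(1-\theta)\frac{f(r)}{f(r_1)}-\theta\frac{f(r)}{f(r_2)}\Big]. \tag{20}$$

If $y(x)$ is strictly concave for $r>r_i$, then $y>\bar y$ on every $I$, so all layers are admissible and $X>0$. Also $E_I^{-2}=\bar y(0)>y(0)=1$, so all orbits are bound.

In this case the delta function in (17) can be integrated out. At fixed $r_2$ we have $E_I^{-2}=y_2-x_2\bar y_x$ and

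$$\partial\bar y_x/\partial x_1=[y_x(x_1)-\bar y_x]/(x_1-x_2)<0.$$

We may therefore use $E_I$ in place of $r_1$ as the integration variable. For $r>r_i$ we obtain

$$F(E,L)=\frac1{2\pi^2E^2}\int U'(r_1)\,\frac{\partial r_1}{\partial E}\,\frac{-dw(r_2)}{\sqrt{L^2-L_I^2}}\;\ge0. \tag{21}$$

Here $r_1(E,r_2)$ is the pericenter of the orbit with energy $E$ and apocenter $r_2$, and $L_I^2=r_2^2(E^2y_2-1)$. The integral runs over those $r_2$ for which this orbit exists with $r_1>r_i$ and $L_I<L$. For $r\le r_i$ we have $F=0$. The function $F$ is locally integrable because its moment $\rho$ is locally bounded.

## 3. Solution with the prescribed density

Consider any density of the form $\rho=uw/r$, where $u$ has the properties required of $U$. The functions $m$ and $B$ and the measure $d\varepsilon$ are then known. We assume that $\varepsilon<\infty$, which implies $m/r\to0$, and that

$$6m/r+8\pi r^2\rho\le1\qquad\text{for } r\ge r_i. \tag{22}$$

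The profile (3) has this form for any $\sigma\ge\max(0,1-\alpha)$, with

$$u=(1-r_i/r)\,r^\sigma\quad(r>r_i),\qquad w=r^{1-\sigma}\rho_g\quad(r<s). \tag{23}$$

Condition (4) gives $8\pi r^2\rho_h\le\frac14(1-r_i/r)$, $6m_h/r\le\frac34(1-r_i/r)$ and $3r_0/r\le r_i/r$. The sum of these three inequalities is (22).

Since $f$ increases, we may take $U=f^{3/2}u$. Then (19) reproduces the prescribed density for any $f$. It remains to make the pressure consistent with the metric and to show that all layers are admissible.

**Self-consistency.** Let $\mathcal K$ be the set of measurable functions $0\le\chi\le1/2$, with the norm $\|\chi\|=\int|\chi|\,d\varepsilon$. Each $\chi\in\mathcal K$ defines $f$ through (11). By (22),

$$0<v=\frac{2m/r+8\pi r^2\rho\chi}{B}\le\frac12\qquad(r\ge r_i).$$

We compute $X$ from (20) and put $T\chi=\max(0,X)$. Since $X\le1/2$, the map $T$ takes $\mathcal K$ into itself.

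To estimate $T$, join $\chi,\tilde\chi\in\mathcal K$ by the segment $\chi+\tau(\tilde\chi-\chi)$, $0\le\tau\le1$. Along it, $\psi=\partial_\tau\ln f=\ln(\tilde f/f)$ does not depend on $\tau$, and

$$\Delta\equiv\sup_{r_1<r<r_2}\big(|\psi(r)-\psi(r_1)|+|\psi(r_2)-\psi(r)|\big)\le\min\big(\|\tilde\chi-\chi\|,\;4\sup|\psi|\big).$$

Fix $r$ and $r_2$, and consider three functions of $r_1\in[r_i,r]$:

$$Z_1=(1-\theta)\frac{f(r)}{f(r_1)},\qquad Z_2=\theta\frac{f(r)}{f(r_2)},\qquad Q=\frac{U(r_1)}{U(r)}.$$

The function $Z_1$ is proportional to $r_1^2/[f(r_1)(1-r_1^2/r_2^2)]$, so it increases, and it equals one at $r_1=r$. The function $Z_2$ decreases and lies in $[0,1]$. Hence $|\partial_\tau(Z_1+Z_2)|\le\Delta$, and the total variation of $Z_1+Z_2$ is at most 2.

Further, $\partial_\tau Q=\frac32Q\,[\psi(r_1)-\psi(r)]$ is bounded by $3\Delta/2$ in absolute value and vanishes at both ends. Integration by parts gives

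$$\Big|\partial_\tau\!\int(Z_1+Z_2)\,dQ\Big|=\Big|\int\partial_\tau(Z_1+Z_2)\,dQ-\int\partial_\tau Q\;d(Z_1+Z_2)\Big|\le4\Delta.$$

Averaging over $r_2$, we find $|\partial_\tau X|\le2\Delta$, and so

$$\|T\tilde\chi-T\chi\|\le2\varepsilon\Delta\le2\varepsilon\,\|\tilde\chi-\chi\|. \tag{24}$$

For $\varepsilon<1/2$, the map $T$ is a contraction, and its iterates converge to a unique fixed point. Since $B\ge2/3$ in the halo, this case includes Hernquist halos with $M/a\le1/6$.

For arbitrary $\varepsilon$, the functions $\int_r^\infty\chi\,d\varepsilon$ with $\chi\in\mathcal K$ are bounded and equicontinuous on $[r_i,\infty]$. By the Arzelà–Ascoli theorem, the bound $\Delta\le4\sup|\psi|$ and (24), the set $T\mathcal K$ is relatively compact. As $T$ is continuous and $\mathcal K$ is closed and convex, Schauder's theorem provides a fixed point.

**Admissibility.** At a fixed point, $p=\rho\max(0,X)$ and the first two of Eqs. (10) hold. Each $p_I$ in (18) vanishes at the ends of $I$. Since $2P_I\ge p_I$, the conservation law gives

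$$(r^2p_I)'\ge(1-v/2)\,rp_I-\tfrac12rv\rho_I.$$

We may sum this inequality over the layers. Indeed, on a compact range of $r$ the quantities (18) are bounded uniformly in $I$, because $0<x\bar y_x<\bar y\le1/f(r_i)$, and the layers meeting that range have finite total weight. Thus $r^2\rho X$ is locally Lipschitz, and the inequality holds with $\rho X$ and $\rho$ in place of $p_I$ and $\rho_I$.

Where $X>0$, it follows that

$$(r^2p)'\ge-\tfrac12rv\rho. \tag{25}$$

On the set where $p=0$, we have $(r^2p)'=0$ almost everywhere, so (25) holds there too.

Now (12) gives $BK\ge8\pi r^2\rho$. Therefore $K>0$ and $v\le1/2$ inside the halo, while $K=0$ and $v=2m/(r-2m)<1/2$ for $r>s$. By (13), $y(x)$ is strictly concave for $r>r_i$. Hence all layers are admissible, $X>0$, and $p=\rho X$ is the true pressure of the distribution (21). The last of Eqs. (10) holds because it holds for each layer. This proves the existence claim in (i).

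**Anisotropy.** By (18), $0<p\le2P$ in the halo. Since $\bar y\ge y_2$ and $v\le1/2$, the bracket in (20) does not exceed $1-f(r)/f(r_2)\le\frac12\ln(r_2/r)$. For the choice (23) we have $w(r_2)/w(r)\le(r/r_2)^{\alpha+\sigma-1}$. Therefore $\chi\le1/[4(\alpha+\sigma-1)]$ when $\alpha+\sigma>1$, and the metric tends to that of the Einstein cluster as $\sigma\to\infty$. The opposite case, $\sigma=0$, is considered in Section 5.

**An edge inside the ISCO.** Adiabatic growth of a black hole leaves matter down to $r=2r_0$ (Sadeghian et al. 2013). An Einstein cluster with continuous density cannot extend inside $3r_0$ on stable orbits (Maeda et al. 2024), but eccentric orbits can enter this region.

Fix $2r_0<r_i<3r_0$ and $r_*>\max\{4r_0,\;r_ir_0/(r_i-2r_0)\}$. Suppose that $w$ is constant on $[r_i,r_*]$, that (22) holds for $r\ge4r_0$, and that $8\pi r^2\rho\le\eta$ on $[r_i,4r_0]$. We claim that the solution exists when $\eta$ is below a positive threshold depending only on $r_i/r_0$ and $r_*/r_0$.

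On $[r_i,4r_0]$ we have $v=v_0+O(\eta)<2$, where $v_0=r_0/(r-r_0)$. The fixed-point argument and (25) used only $0<v<2$. So a fixed point exists, and $y$ is strictly concave for $r>4r_0$. Only the layers with $r_1<4r_0$ need a further check, and they have $r_2\ge r_*$. For such a layer,

$$E_I^2(y-\bar y)=\frac y{y_1}-1+L_I^2\Big(x_1\frac y{y_1}-x\Big),\qquad L_I^2=\frac{y_1/y_2-1}{x_1-x_2\,y_1/y_2}.$$

The first expression increases with $L_I^2$, and the second increases with $y_1/y_2$. Since $v\ge v_0$, we have $L_I\ge L_S$, where $L_S$ is the Schwarzschild value for the same turning points. Factorizing the Schwarzschild radial equation, we obtain on $[r_1,4r_0]$

$$E_I^2(y-\bar y)\ge\frac{r_0L_S^2}{1-r_0/r}\Big(\frac1{r_1}-\frac1r\Big)\Big(\frac1r-\frac1{r_2}\Big)\Big(\frac1{r_3}-\frac1r\Big)-O(\eta)\frac{r-r_1}{r_0}. \tag{26}$$

Here $1/r_3=1/r_0-1/r_1-1/r_2$ and $L_S^{-2}=1/(r_1r_2)+1/(r_1r_3)+1/(r_2r_3)$.

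The last bracket is at least $1/r_0-2/r_i-1/r_*>0$, and the middle one is at least $1/(4r_0)-1/r_*>0$. The quantity $L_S$ is bounded above and away from zero. For small $\eta$, the right side of (26) thus exceeds a positive multiple of $r-r_1$, uniformly in $I$. Concavity then gives $y>\bar y$ up to $r_2$, and $E_I<1$. The same bound gives $y_x(x_1)<\bar y_x$, so $F$ is again a function. This proves the claim.

For the profile (3) with $\alpha\le1$ and large $a/r_0$, the function $r\rho_h$ increases on $[r_i,r_*]$. We may then replace $w$ in (23) by the constant $w(r_*)$ on that interval and put $u=r\rho_h/w$. If $s>a$ and $8\pi r^2\rho_g\le1/16$, then (22) holds for $r\ge4r_0$, and $\eta\to0$ as $a/r_0\to\infty$. Any edge $r_i>2r_0$ is therefore possible for a sufficiently extended halo.

In the rest of the paper we return to the conditions (4).

## 4. Solution with an analytic redshift function

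If $f$ is prescribed instead of $\rho$, no iteration is needed. We take $f=\hat f$ from (6). Integration by parts gives $\Psi=m_h/r+4\pi\int_r^\infty\rho_hr\,dr$, so $\Psi$ is built from the integrals

$$\int\rho_g\,r^jdr=\frac{\rho_sa^{j+1}}k\int t^{\frac{j+1-\alpha}k-1}(1-t)^{\frac{\gamma-j-1}k-1}dt,\qquad t=\frac{r^k}{r^k+a^k}, \tag{27}$$

with $j=0,1,2$. Equations (7) and (8) are special cases.

For this $f$ we have $v=v_0+v_1$, where $v_0=r_0/(r-r_0)$ and $v_1=2m_h/r$. Condition (22) for $\rho_h$ gives $r_0+2m_h\le r/3$, so $v\le(r_0+2m_h)/(r-r_0)\le1/2$ for $r\ge r_i$. From $rv_0'=-v_0(1+v_0)$ and $rv_1'=8\pi r^2\rho_h-v_1$ we find

$$K=8\pi r^2\rho_h+v_1(2v_0+v_1)>0\qquad(r>r_i). \tag{28}$$

By (13), $y$ is strictly concave there. Also $[f(1+v)]'=fK/r\ge0$, so $f(1+v)\le1$.

Choose $0\le\lambda\le1$ and superpose the layers with $U=\lambda f^{9/2}u$, taking $u$ and $w$ from (23). This gives a population on eccentric orbits with

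$$\rho_e=\lambda f^3\rho_h,\qquad p=\rho_eX,$$

and with tangential pressure $P_e$. The integral (20) for $X$ now contains only known functions.

We define $B$ by (6) and the total density by $\rho=m'/4\pi r^2$. The first two of Eqs. (10) then hold, and so does (12). Eliminating $(r^2p)'$ by the conservation law of the eccentric population, we obtain

$$(1+v)\rho=\frac{BK}{8\pi r^2}-(p+2P_e)+\frac v2(\rho_e-p). \tag{29}$$

We have $B\ge1/(1+v)\ge f$ and $p\le\rho_e$. With (15) and (28), this gives

$$\rho-\rho_e\ge f^2\rho_h-(2-f)\rho_e=f^2\rho_h\,[1-\lambda f(2-f)]\ge0.$$

We place this nonnegative remainder on circular orbits, which are stable by concavity. It has no radial pressure, and its tangential pressure $v(\rho-\rho_e)/4$ satisfies the conservation law. All of Eqs. (10) therefore hold, which proves (ii).

By (28) and (29), $\rho$ differs from $\rho_h$ in two ways. There are relative corrections $O(r_0/r+\varepsilon)$. There is also a second-order term, approximately $v_1(2v_0+v_1)/8\pi r^2$, which continues beyond $s$ as an $r^{-4}$ tail. For $\lambda=1$, the density on circular orbits is only of the size of these corrections. For $\lambda=0$, the solution is an Einstein cluster and is contained in the general representation of Toshmatov et al. (2026).

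## 5. Photon orbit, shadow and ISCO

For $r\le r_i$, both solutions have $B=1-r_0/r$ and $f=A_0(1-r_0/r)$ with constant $A_0$. For $r>r_i$, we have $v\le1/2$ and $y$ is strictly concave. Hence there is no further photon orbit, and all circular orbits in this region are stable. As for an Einstein cluster with an edge (Toshmatov et al. 2026), the photon orbit and the ISCO lie exactly at $3r_0/2$ and $3r_0$. The shadow radius and the ISCO frequency are

$$R_{sh}=\frac{3\sqrt3\,r_0}{2\sqrt{A_0}},\qquad \Omega_{ISCO}=\frac{\sqrt{A_0}}{3\sqrt6\,r_0}. \tag{30}$$

For the solution of Section 4, $A_0=e^{-2\Psi(r_i)}$. For a halo whose density is exactly $\rho_h$, Eq. (11) gives

$$-\ln A_0=N_1+\int\Big(\frac{2m}r+\chi\Big)d\varepsilon,\qquad N_1=8\pi\!\int r\rho_h\,dr=2\Psi(r_i). \tag{31}$$

Let $\varepsilon_<$ and $\varepsilon_>$ be the parts of $\varepsilon$ accumulated inside and outside $r$. Clearly $2m_h/r\le\varepsilon_<$. For any bound collisionless halo, (15) and (11) then give

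$$\frac{2m}r\le\frac{r_0}r+\varepsilon_<,\qquad 0\le\chi\le1-f\le\frac{2m}r+2\varepsilon_>. \tag{32}$$

Next we integrate the conservation law over the halo. There is no boundary term: $p$ vanishes at $r_i$, and $r^2p\le r^2\rho$ tends to zero along a sequence $r\to\infty$ because $\varepsilon<\infty$. Thus

$$\int rp\,dr=\frac\kappa2\int rv(\rho+p)\,dr,\qquad \kappa\equiv\frac{\int rp\,dr}{2\int rP\,dr}. \tag{33}$$

The number $\kappa$ is 0 for circular orbits and $1/2$ for isotropic pressure. For the solutions of Section 3 it lies in $(0,1]$.

Now fix $\alpha<2<\gamma$, $k$ and $r_i/r_0$, and let $r_i\ll a<s$. Then $8\pi r^2\rho_h=O(\varepsilon)$. By (32), $1-B$ and $\chi$ are $O(r_0/r+\varepsilon)$. Substituting $rv/2=(m+4\pi r^3p)/B$ in (33), and the result in (31), we obtain

$$-\ln A_0=N_1+(2+\kappa)N_2+O(\varepsilon_0+\varepsilon^3),\qquad N_2=8\pi\!\int\rho_hm_h\,dr. \tag{34}$$

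Thus the orbital structure first enters at second order, and only through $\kappa$.

Both ends of the range of $\kappa$ are reached. We have seen that $\chi\to0$, and hence $\kappa\to0$, as $\sigma\to\infty$. For $\alpha\ge1$ we may take $\sigma=0$. By (18), each layer satisfies

$$\int_I r(2P_I-p_I)\,dr\le\frac{\bar y_x}{\sqrt{f(r_i)}}\Big(\frac1{r_1}-\frac1{r_2}\Big)\le\frac{r_1(y_1-1)}{\sqrt{f(r_i)}}.$$

For $\sigma=0$, the sum over the layers is bounded by a constant times $\int(1-f)(r_i\rho_g+\frac32rv\rho_h)\,dr=O(\varepsilon_0+\varepsilon^3)$, where the integral is over the halo. So in this case (34) holds with $\kappa=1$.

To the same accuracy, $N_1$ and $N_2$ may be computed with $r_i=0$. For $s=\infty$, the NFW model has $N_1=8\pi\rho_sa^2$ and $N_2=(\pi^2-9)N_1^2/12$. The Hernquist model has $N_1=2M/a$ and $N_2=M^2/3a^2$, so that

$$\begin{aligned}R_{sh}&=\frac{3\sqrt3\,r_0}2\Big[1+\frac Ma+\frac{5+\kappa}6\frac{M^2}{a^2}+O(\varepsilon_0+\varepsilon^3)\Big],\\ \Omega_{ISCO}&=\frac1{3\sqrt6\,r_0}\Big[1-\frac Ma+\frac{1-\kappa}6\frac{M^2}{a^2}+O(\varepsilon_0+\varepsilon^3)\Big].\end{aligned} \tag{35}$$

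At $\kappa=0$, the factor $1-M/a+M^2/6a^2$ agrees with the redshift of the light-ring frequency found by Cardoso et al. (2022).

## 6. Accuracy of the analytic approximation

Consider any bound collisionless halo with density $\rho_h$. Since $\int\varepsilon_<\,d\varepsilon=\int\varepsilon_>\,d\varepsilon=\varepsilon^2/2$, the inequalities (32) give

$$\int\frac{2m}r\,d\varepsilon\le\varepsilon_0+\frac{\varepsilon^2}2,\qquad \int\chi\,d\varepsilon\le\varepsilon_0+\frac{3\varepsilon^2}2. \tag{36}$$

Because $p\ge0$, we have $v\ge2m/(r-2m)\ge v_0+v_1$. Hence $\ln(\hat f/f)$ is nonincreasing and vanishes at infinity. Its largest value, taken for $r\le r_i$, is $-\ln A_0-2\Psi(r_i)$. By (31) and (36), this is at most $2(\varepsilon_0+\varepsilon^2)$, which proves (iii).

The redshift function of KZ follows from $\hat f$ on replacing $e^{-2\Psi}$ by $1-2\Psi$ and neglecting the edge. So (9) justifies their leading-order formula for an arbitrary distribution of bound orbits. It also identifies the error due to the size of the hole. For $r_i\sim r_0\ll a$, the ratio $\varepsilon_0/\varepsilon$ is of order $r_0/a$ if $\alpha<1$, of order $(r_0/a)\ln(a/r_0)$ if $\alpha=1$, and of order $(r_0/a)^{2-\alpha}$ if $1<\alpha<2$.

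For $\varepsilon<1/2$, the iteration of Section 3 gives any higher accuracy. Start from the Einstein cluster $\chi_0=0$, put $\chi_{n+1}=T\chi_n$, and define $f_n$ by (11). From (24) and (36),

$$\sup_{r>r_0}|\ln(f_n/f)|\le\|\chi_n-\chi\|\le(2\varepsilon)^n\Big(\varepsilon_0+\frac32\varepsilon^2\Big). \tag{37}$$

The mass function is exact at every step. This completes the proof of (i).

## 7. Conclusions

We have shown that every profile of the family (1) satisfying (4) can be supported around a black hole by self-gravitating collisionless particles on eccentric orbits. The solutions are exact in both $M/a$ and $r_0/a$, and their pressures follow from a nonnegative distribution function. They contain the Einstein cluster as a limit, and for suitable profiles they extend inside the ISCO. When an analytic redshift function is more important than an exact density, the metric (6) provides an exact solution in quadratures.

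The leading redshift found by KZ does not depend on the orbits. Its second-order correction does, through the single number $\kappa$. For real galaxies this correction is far too small to be observed.

Our solutions are static and spherical, and they are not the only ones with the given density. Their distribution functions are locally integrable but need not be bounded. We have not studied their stability under collective perturbations.

## References

- Cardoso, V., Destounis, K., Duque, F., Panosso Macedo, R., & Maselli, A. 2022, Phys. Rev. D, 105, L061501
- Chen, C.-Y., Hassanabadi, H., & Zare, S. 2026, arXiv:2609.27379
- Cuddeford, P. 1991, MNRAS, 253, 414
- Einstein, A. 1939, Ann. Math., 40, 922
- Evans, N. W., & An, J. H. 2006, Phys. Rev. D, 73, 023524
- Fackerell, E. D. 1968, ApJ, 153, 643
- Günther, S., Rein, G., & Straub, C. 2022, arXiv:2204.10620
- Hénon, M. 1959, Ann. Astrophys., 22, 126
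- Hoefken Zink, J., & Piantadosi, P. 2026, arXiv:2610.33150
- Jabiri, F. E. 2020, arXiv:2001.08645
- Konoplya, R. A., & Zhidenko, A. 2022, ApJ, 933, 166, arXiv:2202.02205
- Maeda, K., Cardoso, V., & Wang, A. 2024, arXiv:2410.04175
- Pogorelov, I. V., & Kandrup, H. E. 1996, Phys. Rev. E, 53, 1375
- Pradhan, A., Ghaderi, K., Zeyauddin, M., & Kumar, A. 2026, arXiv:2609.14755
- Rein, G. 1994, Math. Proc. Cambridge Philos. Soc., 115, 559
- Sadeghian, L., Ferrer, F., & Will, C. M. 2013, Phys. Rev. D, 88, 063522
- Shen, Z., Wang, A., Gong, Y., & Yin, S. 2024, arXiv:2311.12259
- Toshmatov, B., Rahimov, O., & Stuchlík, Z. 2026, arXiv:2612.16367
- Zhao, H. 1996, MNRAS, 278, 488
- Zhao, Y., & Gong, Y. 2026, arXiv:2602.12022
- Zhao, Y.-Q., & Pani, P. 2026, arXiv:2606.11380
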